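\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainagain}{Theorem~\ref{main}}
\newtheorem*{aaagain}{Theorem~\ref{aa}}
\theoremstyle{definition}
\newtheorem{sn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{que}[thm]{Question}
\newtheorem*{note}{Note}
\newtheorem*{sdt}{Standing terminology}
\newtheorem*{sh}{Standing hypothesis}
\numberwithin{equation}{section}

\newcommand{\RP}{\mathbf{RP}^{[d]}}
\newcommand{\AP}{\mathbf{AP}^{[d]}}
\newcommand{\Ud}{\mathbf{U}^{[d]}}
\newcommand{\Vd}{\mathbf{V}^{[d]}}
\newcommand{\cls}{\operatorname{cls}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\begin{frontmatter}
\title{Veech's relation along arithmetic progressions for minimal flows on compact Hausdorff spaces}
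\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(G,X)$ be a minimal flow of an abelian group on a compact Hausdorff space and let $d\ge1$. We prove that if $d!\,G$ has finite index in $G$, then the regionally proximal relation of order $d$ coincides with its version along arithmetic progressions, and that the index condition is necessary. For $G=\mathbb Z$ this settles a problem left open by work of Glasner, Huang, Shao, Weiss and Ye. On metrizable spaces we show more: every regionally proximal pair of order $d$ arises from a Veech iterated limit along the multiples of a single sequence. This yields a one-sequence criterion for $d$-step almost automorphy.
\end{abstract}

\begin{keyword}
Minimal flow; regionally proximal relation of order $d$; arithmetic progression; Veech relation; almost automorphy.

\medskip
\MSC[2020] 37B05 $\cdot$ 37B20 $\cdot$ 05D10
\end{keyword}
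\end{frontmatter}

\section{Introduction}\label{sec1}

\begin{sdt}
The following conventions hold in the whole paper.
\begin{enumerate}
\item $G$ is a discrete abelian group, written additively, and $d\ge1$ is an integer. We put $jG=\{jg\,|\,g\in G\}$ and $[s]=\{1,\dotsc,s\}$.
\item $X$ is a non-empty compact Hausdorff space with uniformity $\mathscr U_X$. Metrics are denoted by $\rho$, and finite products carry the maximum metric.
\item A \textit{flow} $(G,X)$ is an action $g\mapsto T^g$ by homeomorphisms. It is \textit{minimal} if all orbits are dense. For a relation $R$ on $X$, the set $R[x]=\{y\,|\,(x,y)\in R\}$ is the \textit{cell} of $x$.
\item A subset of $G$ is \textit{syndetic} if finitely many of its translates cover $G$, and \textit{thick} if it contains a translate of each finite set. A syndetic set meets every thick set.
\end{enumerate}
\end{sdt}

\begin{description}
\item[A.] Veech~\cite{V68} proved that in a metrizable minimal flow a pair $(x,y)$ is regionally proximal exactly when $T^{n_k}x\to z$ and $T^{-n_k}z\to y$ for some sequence $(n_k)$ and some point $z$. So the almost automorphic (a.a.) points of \cite{V65} are the points whose regionally proximal cell is trivial. Dai~\cite{Dai} developed Veech's method for semiflows on compact Hausdorff spaces.

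\item[B.] Host, Kra and Maass~\cite{HKM} introduced the regionally proximal relation $\RP$ of order $d$, in which the single time $n$ is replaced by the vertices of a $d$-dimensional cube. For a metrizable minimal $\mathbb Z$-flow, the quotient $X/\RP$ is the maximal $d$-step pro-nilfactor \cite{HKM,SY}.

\item[C.] Glasner, Huang, Shao and Ye~\cite{GHSY} replaced the cube by the progression $n,2n,\dotsc,dn$. This gives a relation $\AP\subseteq\RP$ with one parameter instead of $d$. The problem is to decide whether $\AP=\RP$ in every minimal flow.
\end{description}

We solve this problem, and we do so by extending the theorem in A to progressions.

\subsection{Basic notation}\label{sec1.1}

\begin{sn}[{cf.~\cite{HKM,GHSY}}]\label{def1}
Let $(G,X)$ be a flow and $x,y\in X$.
\begin{enumerate}
\item $(x,y)\in\RP$ if for every $\alpha\in\mathscr U_X$ there are $x',y'\in X$ and $g_1,\dotsc,g_d\in G$ such that $(x,x'),(y,y')\in\alpha$ and
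\[
(T^{\epsilon\cdot g}x',T^{\epsilon\cdot g}y')\in\alpha\qquad\text{for all }\epsilon\in\{0,1\}^d\setminus\{0\},
\]
where $\epsilon\cdot g=\sum_i\epsilon_ig_i$.
\item $(x,y)\in\AP$ if for every $\alpha\in\mathscr U_X$ there are $x',y'\in X$ and $n\in G$ such that $(x,x'),(y,y')\in\alpha$ and $(T^{jn}x',T^{jn}y')\in\alpha$ for $1\le j\le d$.
\item $x$ is a \textit{$d$-step a.a. point} if $\RP[x]=\{x\}$ (cf.~\cite{HSY}).
\end{enumerate}
\end{sn}

In the next two relations the point $x$ is not allowed to move.

\begin{sn}[{cf.~\cite{V68,Dai} for $d=1$}]\label{def2}
Let $(G,X)$ be a flow and $x,y\in X$.
\begin{enumerate}
\item For $\alpha\in\mathscr U_X$ let $S_\alpha[x]$ be the set of $y'\in X$ for which some $n\in G$ satisfies $(T^{jn}x,T^{jn}y')\in\alpha$ for $1\le j\le d$. The relation $\Ud$ is given by
\[
\Ud[x]={\bigcap}_{\alpha\in\mathscr U_X}\cls S_\alpha[x].
\]
\item $(x,y)\in\Vd$ if there are a net $(n_k)$ in $G$ and points $z_0=y,z_1,\dotsc,z_d$ of $X$ such that
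\begin{equation}\label{eqV}
T^{jn_k}x\to z_j\quad\text{and}\quad T^{-jn_k}z_d\to z_{d-j}\qquad(1\le j\le d).
\end{equation}
\end{enumerate}
\end{sn}

Thus $\mathbf V^{[1]}$ is Veech's relation.

\begin{lem}\label{incl}
In every flow, $\Vd\subseteq\Ud\subseteq\AP\subseteq\RP$.
\end{lem}

\begin{proof}
Given \eqref{eqV}, put $y_k=T^{-dn_k}z_d$. Then $y_k\to y$, and $T^{jn_k}y_k=T^{-(d-j)n_k}z_d\to z_j$ for $1\le j\le d$. Hence for each $\alpha$ the point $y_k$ eventually lies in $S_\alpha[x]$. For the second inclusion take $x'=x$, and for the third take $g_1=\dotsb=g_d=n$.
\end{proof}

Our proofs use one theorem on $\RP$.

\begin{thm}[{Shao--Ye~\cite{SY}; cf.~\cite{GGY} for general groups}]\label{SY}
Let $(G,X)$ be minimal with $X$ metrizable. Then $\RP$ is a closed invariant equivalence relation containing all proximal pairs. If $(x,y)\in\RP$, then the point of $X^{\{0,1\}^{d+1}}$ with $x$ at the vertex $0$ and $y$ at all other vertices lies in the closure of
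\[
\left\{(T^{\epsilon\cdot g}a)_{\epsilon\in\{0,1\}^{d+1}}\,|\,a\in X,\ g\in G^{d+1}\right\}.
\]
\end{thm}

We also use the following textbook facts (see \cite{Aus,Fur}).
\begin{enumerate}
\item[(F1)] A factor map between minimal flows is \textit{semi-open}: the image of a non-empty open set has non-empty interior. In a minimal flow, the times at which a point visits a non-empty open set form a syndetic set.
\item[(F2)] In the enveloping semigroup $E$ of a flow, each left ideal contains a minimal left ideal, minimal left ideals are closed, and each non-empty closed subsemigroup contains an idempotent. A point fixed by an element of a minimal left ideal has minimal orbit closure. Each point of a minimal flow is fixed by an idempotent $u$ such that $uEu$ is a group with identity $u$.
\item[(F3)] A point is proximal to some point of each minimal subset of its orbit closure. The times at which two proximal points are $\delta$-close form a thick set.
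\item[(F4)] If $(G,X)$ is minimal and $H$ has finite index in $G$, then each minimal subset of $(H,X)$ is open. Indeed, it has finitely many translates, which partition $X$.
\end{enumerate}

\subsection{Main statements}\label{sec1.2}

\subsubsection{Regional proximality along progressions}

\begin{thm}\label{main}
For an abelian group $G$ and $d\ge1$, the following are equivalent.
\begin{enumerate}
\item[$(1)$] $d!\,G$ has finite index in $G$.
\item[$(2)$] $\RP=\AP$ in every minimal flow $(G,X)$.
\item[$(3)$] $\RP=\Ud$ in every minimal flow $(G,X)$.
\item[$(4)$] $\RP=\Vd$ in every minimal flow $(G,X)$ with $X$ metrizable.
\end{enumerate}
In $(4)$ the net in \eqref{eqV} can be taken to be a sequence.
\end{thm}

\begin{note}
Condition (1) holds for all $d$ if $G$ is finitely generated or divisible, so it covers $\mathbb Z$, $\mathbb Z^k$, $\mathbb Q$ and $\mathbb R$. It also holds for vector spaces over $\mathbb F_p$ with $p>d$. For all these groups, $\AP$ is therefore an equivalence relation on each metrizable minimal flow.
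\end{note}

The earlier results on (2) concern metrizable flows.
\begin{itemize}
\item For $G=\mathbb Z$, equality was proved in \cite{GHSY} for pro-nilsystems and for certain strictly ergodic distal systems.
\item Glasner, Huang, Shao, Weiss and Ye~\cite{GHSWY} proved it for minimal systems that are open extensions of their maximal distal factor.
\item Ye and Yu~\cite{YY} showed that a minimal system with trivial $\AP$ is a $d$-step pro-nilsystem.
\item \'Alvarez~\cite{Al} showed, for finitely generated abelian groups, that $\AP$ and $\RP$ have the same almost periodic points.
\end{itemize}
To our knowledge the equality for all pairs was open even for $G=\mathbb Z$ and $d=2$. Proximal pairs already show the difficulty: they are close along a thick set of times, but a thick set need not contain any pair $\{n,2n\}$.

Qiu and Ye~\cite{QY} proved a Veech theorem of order $d$ that uses $d$ sequences in $G$ and the vertices of the cubes they span. Statement (4) says that the $d$ sequences can be taken equal.

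\subsubsection{Almost automorphy of higher order}

Huang, Shao and Ye asked for a description of $d$-step a.a. points in the manner of Bochner and Veech \cite[Question~3]{HSY}. The theorem of \cite{QY} gives one in terms of cubes. The next result gives one with a single sequence, as in Bochner's definition, together with a uniform version.

\begin{thm}\label{aa}
Let $(G,X)$ be minimal, let $d!\,G$ have finite index in $G$, and let $x\in X$. The following are equivalent.
\begin{enumerate}
\item[$(a)$] $x$ is a $d$-step a.a. point.
\item[$(b)$] For each neighborhood $V$ of $x$ there is $\alpha\in\mathscr U_X$ with $S_\alpha[x]\subseteq V$.
\end{enumerate}
If $X$ is metrizable, they are also equivalent to:
\begin{enumerate}
\item[$(c)$] Whenever a sequence $(n_k)$ and points $z_0,\dotsc,z_d$ satisfy \eqref{eqV}, we have $z_0=x$.
\end{enumerate}
\end{thm}

For subshifts, $(b)$ becomes a test on finite windows.

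\begin{cor}\label{words}
A uniformly recurrent word $w\colon\mathbb Z\to A$ over a finite alphabet is a $d$-step a.a. point of its orbit closure if and only if for each $i\in\mathbb Z$ there is $L$ such that, for all $m,n\in\mathbb Z$,
\[
w(m+jn+l)=w(jn+l)\ \text{ for }1\le j\le d,\ |l|\le L\qquad\Longrightarrow\qquad w(m+i)=w(i).
\]
\end{cor}

\subsubsection{The method and its sources}

The plan comes from Dai's treatment \cite{Dai} of Veech's argument. One works with a relation in which $x$ stays fixed. Veech's induction turns approximate solutions of growing precision into a single iterated limit. Continuous pseudo-metrics, together with a countable subgroup built along the way, replace metrizability. These three steps appear here as Theorem~\ref{onesided}, Theorem~\ref{veech} and Lemma~\ref{reduction}.

The first step needs progressions through prescribed points of one $\RP$-cell, with a common difference that is also a return time of a given minimal flow (Corollary~\ref{clock}). Without the return-time condition this is a topological characteristic factor theorem, due to \cite{GHSWY} for $\mathbb Z$ and to \cite{Al} for finitely generated groups. The analogue for cubes is due to Cai and Shao~\cite{CS}. For $\mathbb Z$, closely related return-time statements are in \cite{GKLMPR,Kou}. We give a direct proof of the form we need, without structure theory. It uses a variant of Glasner's minimality theorem \cite{G94} and a counting argument for the cylinder intersections of communication complexity \cite{BNS}.

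Two questions are not answered here.

\begin{que}
Suppose that $d!\,G$ has finite index and that $X$ is minimal but not metrizable. Is $\Vd[x]$ dense in $\RP[x]$? For $d=1$ it is \cite{V68,Dai}.
\end{que}

\begin{que}
Let $G=\mathbb Z$. Which families of polynomials can replace $n,2n,\dotsc,dn$ in Definition~\ref{def1} so that the resulting relation contains $\mathbf{RP}^{[k]}$, for some $k$, in every minimal flow?
\end{que}

\section{Flows of configurations}\label{sec2}

\begin{sh}
In \S\S\ref{sec2}--\ref{sec4}, $(G,X)$ is minimal and $X$ is metrizable. We write $Z=X/\RP$ and let $\pi\colon X\to Z$ be the factor map given by Theorem~\ref{SY}.
\end{sh}

\begin{sn}\label{config}
Let $\Lambda$ be an abelian group and $\varphi_i\colon\Lambda\to G$, $i\in I$, a finite family of homomorphisms. Let $(\Lambda,Y)$ be a metrizable minimal flow with action $\lambda\mapsto S^\lambda$, and fix $\eta\in Y$. The group $\Gamma=G\times\Lambda$ acts on $X^I\times Y$ by
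\[
(m,\lambda)\left((x_i)_{i\in I},\zeta\right)=\left((T^{m+\varphi_i(\lambda)}x_i)_{i\in I},S^\lambda\zeta\right).
\]
The \textit{configuration flow} $N$ is the orbit closure of $(a,\dotsc,a,\eta)$, where $a\in X$. Since $(G,X)$ is minimal, $N$ contains all points of this form and does not depend on $a$.
\end{sn}

\begin{lem}[{cf.~\cite{G94} for $Y$ a point}]\label{minimal}
$(\Gamma,N)$ is minimal.
\end{lem}

\begin{proof}
Let $E$ be the enveloping semigroup of $(\Gamma,X^I\times Y)$. Its elements act coordinatewise, so we write them as $p=((p_i)_{i\in I},p_\infty)$ with $p_i\in E(X)$. By (F2) choose an idempotent $u\in E(X)$ such that $ua=a$ and $uE(X)u$ is a group. Then $\bar u=((u)_{i\in I},\mathrm{id})$ lies in $E$, being a limit of elements $(m,0)$.

Let $L\subseteq E\bar u$ be a minimal left ideal. The set $\{p_\infty\eta\,|\,p\in L\}$ is closed and invariant, so it equals $Y$. Hence $\{p\in L\,|\,p_\infty\eta=\eta\}$ is a non-empty closed subsemigroup, and it contains an idempotent $v$. As $v\bar u=v$, the element $w=\bar uv$ of $L$ is idempotent, and $w_\infty\eta=\eta$. Each $w_i=uv_iu$ is an idempotent of the group $uE(X)u$, so $w_i=u$. Thus $w$ fixes $(a,\dotsc,a,\eta)$, and (F2) applies.
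\end{proof}

The map $\pi$ need not be open, so we single out the fibers at which it is. Let $Z_0$ be the set of $z\in Z$ such that, for every open $V\subseteq X$,
\begin{equation}\label{eqZ0}
z\in\pi(V)\quad\Longrightarrow\quad z\in\Int\pi(V).
\end{equation}

\begin{lem}\label{generic}
$Z\setminus Z_0$ is covered by countably many closed nowhere dense sets. In particular $Z_0$ is dense.
\end{lem}

\begin{proof}
Let $\{B_l\}$ be a countable base of $X$. The boundaries of the closed sets $\pi(\cls B_l)$ are closed and nowhere dense. Suppose that $z$ lies on none of them and that $z\in\pi(V)$. Choose $l$ with $\cls B_l\subseteq V$ and $z\in\pi(\cls B_l)$. Then $z\in\Int\pi(\cls B_l)\subseteq\Int\pi(V)$.
\end{proof}

Call a coordinate $i\in I$ \textit{free} if there is at least one point $q\in N$ that remains in $N$ whenever $q_i$ is replaced by a point of $\RP[q_i]$. Minimality spreads this property from one point to all fibers over $Z_0$.

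\begin{lem}\label{spread}
If every $i\in I$ is free, then $F^I\times\{\eta\}\subseteq N$ for each fiber $F=\pi^{-1}(z)$ with $z\in Z_0$.
\end{lem}

\begin{proof}
Fix $i\in I$ and a point $q\in N$ showing that $i$ is free. Let $q'\in N$ with $q'_i\in F$, and let $b\in F$. We claim that $q'$ remains in $N$ when $q'_i$ is replaced by $b$.

By Lemma~\ref{minimal} there are $\gamma_k\in\Gamma$ with $\gamma_kq\to q'$. Let $\gamma_k$ act on the $i$th coordinate as $T^{g_k}$. Then $T^{g_k}\pi(q_i)\to z$. Let $V$ be an open neighborhood of $b$. By \eqref{eqZ0}, for all large $k$ there is $b_k\in V$ with $\pi(b_k)=T^{g_k}\pi(q_i)$. Replace $q_i$ by $T^{-g_k}b_k\in\RP[q_i]$ and then apply $\gamma_k$. We obtain a point of $N$ whose $i$th coordinate is $b_k$ and whose other coordinates are those of $\gamma_kq$. Since $V$ is arbitrary and $N$ is closed, the claim follows.

Now start from $(a,\dotsc,a,\eta)$ with $a\in F$, and change the coordinates one at a time.
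\end{proof}

We first apply this to boxes. Let $J$ be a set with $d+1$ elements, let $s\ge1$, and put $\Omega=[s]^J$.

\begin{lem}[{cf.~\cite{CS} for cubes and $G=\mathbb Z$}]\label{box}
Let $F=\pi^{-1}(z)$ with $z\in Z_0$. For every map $b\colon\Omega\to F$ and every $\delta>0$ there are $a\in X$ and $g_{j,t}\in G$ $(j\in J,\ t\in[s])$ such that
\[
\rho\left(T^{\sum_{j\in J}g_{j,\omega_j}}a,\ b(\omega)\right)<\delta\qquad\text{for all }\omega\in\Omega.
\]
\end{lem}

\begin{proof}
In Definition~\ref{config} take $I=\Omega$, $\Lambda=G^{J\times[s]}$, $\varphi_\omega(g)=\sum_jg_{j,\omega_j}$, and $Y$ a point. By Lemma~\ref{spread} it is enough to show that each $\omega^*\in\Omega$ is free.

Let $y\in X$ and $x\in\RP[y]$. By Theorem~\ref{SY} there are $a\in X$ and $(g_j)_{j\in J}$ such that $a$ is as close to $x$ as we wish and $T^{\epsilon\cdot g}a$ is as close to $y$ as we wish for all non-zero $\epsilon\in\{0,1\}^J$. Put $g_{j,t}=0$ if $t=\omega^*_j$, and $g_{j,t}=g_j$ otherwise. Then $\sum_jg_{j,\omega_j}=\epsilon\cdot g$, where $\epsilon$ is the indicator of $\{j\,|\,\omega_j\ne\omega_j^*\}$. This vector is zero only for $\omega=\omega^*$. Hence $N$ contains the point with $x$ at $\omega^*$ and $y$ elsewhere. So the constant point $(y,\dotsc,y)$ shows that $\omega^*$ is free.
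\end{proof}

\section{Progressions through a fiber}\label{sec3}

\begin{sh}
In \S\S\ref{sec3}--\ref{sec4} we assume in addition that $G=K+d!\,G$ for a finite set $K$.
\end{sh}

Lemma~\ref{box} lets us prescribe any pattern on a box. We shall prescribe a random one.

\begin{lem}\label{random}
Let $J$ be a finite non-empty set and let $r,C\ge1$. There are $s\ge1$ and $f\colon[s]^J\to[r]$ with the following property. Suppose that $c_j\colon[s]^J\to[C]$, $j\in J$, are maps such that $c_j(\omega)$ does not depend on $\omega_j$. Then $f$ takes all $r$ values on some set on which every $c_j$ is constant.
\end{lem}

\begin{proof}
Put $k=|J|$. A \textit{cylinder intersection} is a set $\bigcap_{j\in J}A_j$, where $A_j\subseteq[s]^J$ and membership in $A_j$ does not depend on $\omega_j$. There are at most $2^{ks^{k-1}}$ of them. Choose the values of $f$ independently and uniformly. The probability that $f$ omits a value on some cylinder intersection with at least $(s/C)^k$ elements is at most
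\[
2^{ks^{k-1}}\,r\,\exp\left(-\frac{s^k}{rC^k}\right),
\]
which is less than $1$ for large $s$. Fix $s$ and $f$ for which no value is omitted on any such set. The level sets of $(c_j)_{j\in J}$ are cylinder intersections, and there are at most $C^k$ of them. So one of them has at least $(s/C)^k$ elements.
\end{proof}

Let $(G,Y)$ be a metrizable minimal flow with action $n\mapsto S^n$, and let $\eta\in Y$. From now on $N\subseteq X^{d+1}\times Y$ is the configuration flow with $I=\{0,\dotsc,d\}$, $\Lambda=G$ and $\varphi_j(n)=jn$. Thus $N$ is the closure of the set of points
\[
(a,T^na,\dotsc,T^{dn}a,S^n\eta),\qquad a\in X,\ n\in G.
\]

\begin{prop}\label{sat}
$F^{d+1}\times\{\eta\}\subseteq N$ for each fiber $F=\pi^{-1}(z)$ with $z\in Z_0$.
\end{prop}

\begin{proof}
By Lemma~\ref{spread} it suffices to show that each $i\in\{0,\dotsc,d\}$ is free. Give the coordinate $Y$ the index $\infty$, and let
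\[
J=(\{0,\dotsc,d\}\setminus\{i\})\cup\{\infty\},\qquad\text{so that }|J|=d+1\ge2.
\]
The group $\Gamma=G\times G$ acts on the coordinate $j$ through the homomorphism $\psi_j$, where $\psi_j(m,n)=m+jn$ for finite $j$ and $\psi_\infty(m,n)=n$. For $j\in J$ put $H_j=\ker\psi_j$. Then $\psi_i(H_\infty)=G$, and $\psi_i(H_j)=(i-j)G\supseteq d!\,G$ for finite $j$. Hence
\begin{equation}\label{eqK}
G=K+\psi_i(H_j)\qquad(j\in J).
\end{equation}

Fix a fiber $F$ over a point of $Z_0$. We prove the following claim.

\smallskip\noindent
\textit{Claim. Given $b_1,\dotsc,b_r\in F$ and $\delta>0$, there are $q^1,\dotsc,q^r\in N$ such that $\rho(q^l_i,b_l)<\delta$ and $\rho(q^l_j,q^1_j)<\delta$ for all $l\in[r]$ and $j\in J$.}
\smallskip

Partition each of $X$ and $Y$ into at most $C_0$ pieces of diameter less than $\delta$. Let $K'$ be the set of sums of $d+1$ elements of $K$, and put $C=C_0^{|K'|}|K|^d$. Take $s$ and $f\colon\Omega=[s]^J\to[r]$ from Lemma~\ref{random}. By Lemma~\ref{box} there are $a\in X$ and $g_{j,t}\in G$ with
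\begin{equation}\label{eqpattern}
\rho\left(T^{\sum_jg_{j,\omega_j}}a,\ b_{f(\omega)}\right)<\delta\qquad(\omega\in\Omega).
\end{equation}
Using \eqref{eqK}, write $g_{j,t}=\kappa_{j,t}+\psi_i(h_{j,t})$ with $\kappa_{j,t}\in K$ and $h_{j,t}\in H_j$. For $\omega\in\Omega$ and $\kappa\in K'$ define
\[
\kappa(\omega)=\sum_{j\in J}\kappa_{j,\omega_j}\in K',\qquad
q(\omega,\kappa)=\Big(\sum_{j\in J}h_{j,\omega_j}\Big)\left(T^\kappa a,\dotsc,T^\kappa a,\eta\right)\in N.
\]
The $i$th coordinate of $q(\omega,\kappa(\omega))$ is $T^{\sum_jg_{j,\omega_j}}a$. For $j\in J$, the $j$th coordinate of $q(\omega,\kappa)$ does not depend on $\omega_j$, because $H_j$ acts trivially on that coordinate.

Let $c_j(\omega)$ record the following data:
\begin{itemize}
\item for each $\kappa\in K'$, the piece that contains the $j$th coordinate of $q(\omega,\kappa)$;
\item the elements $\kappa_{j',\omega_{j'}}$ for $j'\in J\setminus\{j\}$.
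\end{itemize}
Then $c_j$ takes at most $C$ values and does not depend on $\omega_j$. So there are $\omega^1,\dotsc,\omega^r\in\Omega$ with $f(\omega^l)=l$ on which every $c_j$ is constant. Since $|J|\ge2$, the values $c_j(\omega)$, $j\in J$, together determine $\kappa(\omega)$. Thus $\kappa(\omega^l)$ is the same element $\kappa$ for all $l$.

Put $q^l=q(\omega^l,\kappa)$. For each $j\in J$ the $j$th coordinates of $q^1,\dotsc,q^r$ lie in one piece, and $\rho(q_i^l,b_l)<\delta$ by \eqref{eqpattern}. This proves the Claim.

Now let $(b_l)_{l\ge1}$ be dense in $F$, and apply the Claim to $b_1,\dotsc,b_r$ with $\delta=1/r$. Along a subsequence of $r$, the tuple $(q^1_j)_{j\in J}$ converges to some $\xi$. For each $l$, the point with $i$th coordinate $b_l$ and remaining coordinates $\xi$ then lies in $N$. As $N$ is closed, the same holds with any point of $F$ in place of $b_l$. Hence $i$ is free.
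\end{proof}

\begin{cor}\label{clock}
Let $U_0,\dotsc,U_d$ be open subsets of $X$ with $\bigcap_{j=0}^d\Int\pi(U_j)\ne\emptyset$, and let $W$ be an open neighborhood of $\eta$ in $Y$. Then
\[
\left\{n\in G\,|\,S^n\eta\in W\text{ and }U_0\cap T^{-n}U_1\cap\dotsb\cap T^{-dn}U_d\ne\emptyset\right\}
\]
is syndetic.
\end{cor}

\begin{proof}
By Lemma~\ref{generic}, some fiber over $Z_0$ meets every $U_j$. So $N$ meets $U_0\times\dotsb\times U_d\times W$ by Proposition~\ref{sat}. Fix $a\in X$. By Lemma~\ref{minimal} and (F1), the pairs $(m,n)$ that send $(a,\dotsc,a,\eta)$ into this open set form a syndetic subset of $G\times G$. Its projection to the second factor is syndetic in $G$ and lies in the displayed set.
\end{proof}

\section{Veech's relations of order $d$}\label{sec4}

Let $G$ act on $X^d$ by $\tau^n=T^n\times T^{2n}\times\dotsb\times T^{dn}$. Fix $x\in X$, put $\mathbf x=(x,\dotsc,x)$, and let $Y$ be any minimal subset of the $\tau$-orbit closure of $\mathbf x$.

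For $1\le j\le d$ let $X_j$ be the image of $Y$ under the $j$th coordinate map. It is a minimal subset of $(jG,X)$, so it is open in $X$ by (F4). Applying (F1) to $Y\to X_j$ and to $\pi$, we see that
\begin{equation}\label{eqsemi}
Y\to Z,\quad\zeta\mapsto\pi(\zeta_j),\quad\text{is semi-open.}
\end{equation}

\subsection{The one-sided relation}

Corollary~\ref{clock} cannot be applied directly to neighborhoods of $x$ and $y\in\RP[x]$, since their images in $Z$ may have disjoint interiors. We get around this by first moving along the progression to a place where $\pi$ is open.

\begin{thm}[{cf.~\cite{V68} for $d=1$}]\label{onesided}
Let $y\in\RP[x]$, let $V_0$ be an open neighborhood of $y$, and let $V_1,\dotsc,V_d$ be open sets such that $V_1\times\dotsb\times V_d$ meets $Y$. Then there are $n\in G$ and $y'\in V_0$ with
\[
T^{jn}x\in V_j\quad\text{and}\quad T^{jn}y'\in V_j\qquad(1\le j\le d).
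\]
In particular $\RP[x]=\Ud[x]$.
\end{thm}

\begin{proof}
The preimage of a closed nowhere dense set under a continuous semi-open map is nowhere dense. By \eqref{eqsemi}, Lemma~\ref{generic} and Baire's theorem, the points $\zeta\in Y$ with $\pi(\zeta_j)\in Z_0$ for all $j$ are therefore dense in $Y$. Choosing such a point in $V_1\times\dotsb\times V_d$ and using \eqref{eqZ0}, we see that the open set
\[
Y'=\{\zeta\in Y\,|\,\zeta_j\in V_j\text{ and }\pi(\zeta_j)\in\Int\pi(V_j)\text{ for }1\le j\le d\}
\]
is non-empty.

By (F3) there is $\eta\in Y$ proximal to $\mathbf x$ under $\tau$. Each $\eta_j$ is then proximal to $x$, so Theorem~\ref{SY} gives
\[
\pi(\eta_j)=\pi(x)=\pi(y)\qquad(1\le j\le d).
\]
Choose $n_0\in G$ with $\tau^{n_0}\eta\in Y'$, and put $U_j=T^{-jn_0}V_j$ for $1\le j\le d$. Then $\eta_j\in U_j$, and
\[
O=\bigcap_{j=1}^d\Int\pi(U_j)
\]
is an open neighborhood of $\pi(y)$. So $U_0=V_0\cap\pi^{-1}(O)$ is open and contains $y$. By (F1), $\Int\pi(U_0)$ is a non-empty subset of $O$. Thus $U_0,\dotsc,U_d$ satisfy the hypothesis of Corollary~\ref{clock}.

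Take $\delta>0$ such that the $2\delta$-ball about $\eta$ in $X^d$ lies in $U_1\times\dotsb\times U_d$. By Corollary~\ref{clock}, applied to the flow $Y$ with $S^n=\tau^n$, there is a syndetic set of $n_1\in G$ such that
\[
\rho(\tau^{n_1}\eta,\eta)<\delta\quad\text{and}\quad\bigcap_{j=0}^dT^{-jn_1}U_j\ne\emptyset.
\]
By (F3), the set of $n_1$ with $\rho(\tau^{n_1}\mathbf x,\tau^{n_1}\eta)<\delta$ is thick. Choose $n_1$ in both sets, and choose $y'\in\bigcap_{j=0}^dT^{-jn_1}U_j$. Then $y'\in V_0$, and both $T^{jn_1}x$ and $T^{jn_1}y'$ lie in $U_j$ for $1\le j\le d$. So $n=n_0+n_1$ has the required property.

Taking all the $V_j$ of small diameter gives $y\in\Ud[x]$. The reverse inclusion is in Lemma~\ref{incl}.
\end{proof}

\subsection{The iterated limit}

We now run Veech's induction. Each new time is chosen inside the open conditions left by the earlier ones, so that one point $z_d$ serves for all of them.

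\begin{thm}\label{veech}
If $y\in\RP[x]$, then there are a sequence $(n_k)$ in $G$ and points $z_0=y,z_1,\dotsc,z_d$ satisfying \eqref{eqV}.
\end{thm}

\begin{proof}
We construct non-empty open sets $W_0\supseteq W_1\supseteq\dotsb$, starting with $W_0=X_d$. Suppose that $W_{k-1}\subseteq X_d$ has been chosen. Pick $\zeta\in Y$ with $\zeta_d\in W_{k-1}$. Choose open sets $V_0^k\ni y$ and $V_j^k\ni\zeta_j$ $(1\le j\le d)$, all of diameter less than $1/k$, such that $\cls V^k_d\subseteq W_{k-1}$. Theorem~\ref{onesided} gives $n_k\in G$ and $y_k\in X$ with
\[
T^{jn_k}x\in V_j^k\quad(1\le j\le d),\qquad T^{jn_k}y_k\in V_j^k\quad(0\le j\le d).
\]
Put
\[
W_k=\bigcap_{j=0}^dT^{(d-j)n_k}V_j^k.
\]
This open set contains $T^{dn_k}y_k$, and $\cls W_k\subseteq\cls V_d^k\subseteq W_{k-1}$.

By compactness there is $z_d\in\bigcap_kW_k$. For every $k$ we have $T^{-(d-j)n_k}z_d\in V_j^k$ for $0\le j\le d$. Hence
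\[
\rho(T^{-dn_k}z_d,y)<\frac1k\quad\text{and}\quad\rho\left(T^{-(d-j)n_k}z_d,\ T^{jn_k}x\right)<\frac1k\qquad(1\le j\le d).
\]
The case $j=d$ gives $T^{dn_k}x\to z_d$. Pass to a subsequence along which $T^{jn_k}x$ converges to a point $z_j$ for each $1\le j<d$. Then \eqref{eqV} holds with $z_0=y$.
\end{proof}

\section{Compact Hausdorff spaces and the main theorems}\label{sec5}

\subsection{Pseudo-metrics and a countable subgroup}

We now drop the standing hypotheses of the preceding sections. As in \cite{Dai}, one continuous pseudo-metric is treated at a time, and the group elements that it requires are collected in a countable subgroup.

\begin{lem}\label{reduction}
Let $(G,X)$ be minimal, let $d!\,G$ have finite index in $G$, and let $(x,y)\in\RP$. Let $\rho_0\le1$ be a continuous pseudo-metric on $X$. Then there are a countable subgroup $G'$ of $G$, a metrizable minimal flow $(G',X')$ and a continuous $G'$-equivariant surjection $\theta\colon X\to X'$ such that:
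\begin{enumerate}
\item[$(1)$] $d!\,G'$ has finite index in $G'$;
\item[$(2)$] $(\theta x,\theta y)$ is regionally proximal of order $d$ in $(G',X')$;
\item[$(3)$] $\rho_0$ descends to a continuous pseudo-metric on $X'$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $G=K+d!\,G$ with $K$ finite, and let $G_0$ be the subgroup generated by $K$. Suppose that a countable subgroup $G_l$ and a continuous pseudo-metric $\rho_l\le1$ have been chosen. List $G_l=\{h_1,h_2,\dotsc\}$, with repetitions allowed, and put
\[
\rho_{l+1}(a,b)=\sum_{i\ge1}2^{-i}\rho_l(T^{h_i}a,T^{h_i}b).
\]
Choose a countable subgroup $G_{l+1}\supseteq G_l$ with the following properties.
\begin{enumerate}
\item[(i)] $G_l\subseteq K+d!\,G_{l+1}$.
\item[(ii)] Every $G_{l+1}$-orbit is $\rho_l$-dense in $X$.
\item[(iii)] For each $m\ge1$, the condition in Definition~\ref{def1}.1 for $(x,y)$ and $\alpha=\{\rho_l<1/m\}$ is met with $g_1,\dotsc,g_d\in G_{l+1}$.
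\end{enumerate}
Each of these requires only countably many elements of $G$. For (ii), cover $X$ by finitely many open $\rho_l$-balls of radius $1/m$, for each $m$. By minimality, finitely many translates of each such ball cover $X$.

Let $G'=\bigcup_lG_l$. Let $X'$ be the metric space obtained from the continuous pseudo-metric $\sum_l2^{-l}\rho_l$ by identifying points at distance zero, and let $\theta$ be the quotient map. Then $X'$ is compact and (3) holds.

For $g\in G_l$, the pseudo-metric $\rho_l(T^g\cdot,T^g\cdot)$ is at most a constant multiple of $\rho_{l+1}$. Taking $g=0$ shows that the sets $\{\rho_l<1/m\}$ give a base of the uniformity of $X'$. Taking any $g\in G'$ and all large $l$ shows that $T^g$ descends to a continuous map of $X'$. The flow $(G',X')$ is minimal by (ii), while (i) gives (1) and (iii) gives (2).
\end{proof}

\subsection{Necessity of the index condition}

\begin{exa}\label{example}
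Let $p\le d$ be a prime and $H=\bigoplus_{l\ge1}\mathbb Z/p\mathbb Z$. For $h\ne0$ let $\nu(h)$ be the index of the first non-zero coordinate of $h$. Let $H_m$ be the subgroup of elements supported in $[m]$. The group $H$ acts on $\{0,1\}^H$ by $(T^g\xi)(h)=\xi(h+g)$. For $c\in\{0,1\}$ define
\[
\xi_c(0)=c,\qquad\xi_c(h)=\nu(h)\bmod2\quad(h\ne0).
\]
If $\nu(g)=l>m$, then $T^g\xi_0$ agrees on $H_m$ with $\xi_{l\bmod2}$. The set $\{g\,|\,\nu(g)=l\}$ contains a coset of a subgroup of finite index, so it is syndetic. Hence the orbit closure $X$ of $\xi_0$ is minimal and contains $\xi_1$.

Let $g_1,\dotsc,g_d$ be distinct standard basis vectors with indices larger than $m$. For $\epsilon\ne0$, the points $T^{\epsilon\cdot g}\xi_0$ and $T^{\epsilon\cdot g}\xi_1$ differ only at $-\epsilon\cdot g\notin H_m$. Thus $(\xi_0,\xi_1)\in\RP$. On the other hand, $T^{pn}$ is the identity for every $n\in H$. The condition for $j=p$ in Definition~\ref{def1}.2 therefore forces $\AP$ to be the diagonal.
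\end{exa}

\subsection{Proofs of the main statements}

\begin{mainagain}
For an abelian group $G$ and $d\ge1$, the following are equivalent: $(1)$ $d!\,G$ has finite index in $G$; $(2)$ $\RP=\AP$ in every minimal flow; $(3)$ $\RP=\Ud$ in every minimal flow; $(4)$ $\RP=\Vd$ in every metrizable minimal flow. In $(4)$ sequences suffice.
\end{mainagain}

\begin{proof}
$(1)\Rightarrow(3)$. Let $(x,y)\in\RP$, let $\alpha\in\mathscr U_X$, and let $V$ be a neighborhood of $y$. Choose a continuous pseudo-metric $\rho_0\le1$ such that $\{\rho_0<1\}\subseteq\alpha$ and $\{y'\,|\,\rho_0(y,y')<1\}\subseteq V$. Apply Lemma~\ref{reduction}, and then Theorem~\ref{onesided} to $(G',X')$. Since $\theta$ is onto, we obtain $n\in G'$ and $y'\in X$ with
\[
\rho_0(y,y')<1\quad\text{and}\quad\rho_0(T^{jn}x,T^{jn}y')<1\qquad(1\le j\le d).
\]
So $V$ meets $S_\alpha[x]$, and $y\in\Ud[x]$. Lemma~\ref{incl} gives the reverse inclusion.

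$(3)\Rightarrow(2)$ follows from Lemma~\ref{incl}.

$(1)\Rightarrow(4)$, with sequences, follows from Theorem~\ref{veech} and Lemma~\ref{incl}.

Finally, suppose that (1) fails. For positive integers $j,j'$, the group $jG/jj'G$ is a quotient of $G/j'G$. Hence $G/pG$ is infinite for some prime $p\le d$. It is an infinite-dimensional vector space over $\mathbb F_p$, so $G$ maps onto the group $H$ of Example~\ref{example}. The flow of that example becomes a metrizable minimal flow of $G$ in which $\Vd\subseteq\AP\ne\RP$. Thus (2) and (4) both fail.
\end{proof}

\begin{aaagain}
Let $(G,X)$ be minimal, let $d!\,G$ have finite index in $G$, and let $x\in X$. Then $x$ is a $d$-step a.a. point if and only if each neighborhood of $x$ contains some $S_\alpha[x]$. For metrizable $X$, this holds if and only if \eqref{eqV}, for sequences, forces $z_0=x$.
\end{aaagain}

\begin{proof}
By Theorem~\ref{main}, $\RP[x]$ is the intersection of the compact sets $\cls S_\alpha[x]$. These sets contain $x$ and form a downward directed family. If their intersection is $\{x\}$, then by compactness each open neighborhood of $x$ contains one of them. Conversely, if each closed neighborhood of $x$ contains some $S_\alpha[x]$, then their intersection is $\{x\}$. The last assertion is Theorem~\ref{main}(4) at the point $x$.
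\end{proof}

\begin{proof}[Proof of Corollary~\ref{words}]
Let $X$ be the orbit closure of $w$. The sets $\{y\in X\,|\,y(i)=w(i)\}$, $i\in\mathbb Z$, form a neighborhood subbase at $w$, and agreement on $[-L,L]$, $L\ge0$, gives a base of $\mathscr U_X$. So condition $(b)$ of Theorem~\ref{aa} says that for each $i$ there is $L$ with the following property: for every $n$, each $y\in X$ that agrees with $w$ on the windows $[jn-L,jn+L]$, $1\le j\le d$, satisfies $y(i)=w(i)$. For fixed $n$ this involves finitely many coordinates of $y$. It is therefore enough to check it on the dense set of shifts $y=w(m+\cdot)$.
\end{proof}

\end{document}
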